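\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\Op}{\mathbf{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
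\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A direct proof of the Qiao--Xia theorem]{A Direct Proof of the Qiao--Xia Theorem on Solvable Supplements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiao and Xia showed that if the normalizer of each cyclic $2$-subgroup of a finite group has a solvable supplement, then the only possible nonabelian composition factors are the groups $\PSL_2(q)$ with $q\equiv3\pmod4$. Their proof rests on the classification of the factorizations of almost simple groups with a solvable factor. We deduce the theorem directly from the list of finite simple groups and their standard properties. No classification of factorizations or of maximal subgroups is used, and no computer calculation is needed.
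\end{abstract}

\maketitle

\section{Introduction}

Apart from algebraic groups, which are written in calligraphic letters, the groups in this paper are finite. A \emph{supplement} to a subgroup $K$ of $G$ is a subgroup $H$ satisfying $G=KH$.

Solvability criteria in terms of supplements go back to Hall~\cite{Hall}. One such criterion, due to Amberg and Kazarin (see~\cite[Theorem~1.1]{QX}), says that $G$ is solvable when it has the following property for all primes $p$.

\begin{definition}[\cite{QX}]
A group $G$ has property $\mathrm{SSN}_p$ if each cyclic $p$-subgroup $U$ of $G$ satisfies $G=\Nor_G(U)H$ for some solvable subgroup $H$.
\end{definition}

Qiao and Xia~\cite[Theorem~1.3 and Corollary~1.4]{QX} determined the effect of the prime $2$ alone.

\begin{theorem}[Qiao--Xia]\label{thm:main}
If $S$ is a nonabelian composition factor of a finite group with property $\mathrm{SSN}_2$, then $S\cong\PSL_2(q)$, where $q\geq7$ and $q\equiv3\pmod4$.
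\end{theorem}

\begin{corollary}[Qiao--Xia]\label{cor:solvability}
For a finite group $G$ with property $\mathrm{SSN}_2$, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $G$ is solvable;
\item no simple group $\PSL_2(q)$ with $q\equiv3\pmod4$ is a composition factor of $G$;
\item no simple group $\PSL_2(q)$ with $q\equiv3\pmod4$ is a section of $G$.
\end{enumerate}
\end{corollary}

All the groups named in Theorem~\ref{thm:main} do occur~\cite[Theorem~1.5]{QX}.

The proof in~\cite{QX} goes through the tables of Li and Xia~\cite{LX}, which list the factorizations of almost simple groups with a solvable factor, and uses \textsc{Magma} for some rows. The memoir~\cite{LX} depends in turn on the memoir of Liebeck, Praeger and Saxl~\cite{LPS} on maximal factorizations. Our purpose is to give a proof that needs none of this. We still use the classification of finite simple groups, together with textbook facts on groups of Lie type and, for $28$ individual groups, the orders of the groups, their elements and their outer automorphism groups.

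Two observations replace the factorization tables. In odd characteristic $p$, a solvable group transitive on a suitable class of involutions has a Hall subgroup that normalizes a maximal torus, and this makes the $p$-part of its order too small. In characteristic $2$, we apply the hypothesis to a regular unipotent element. This produces a group of odd order that is transitive on the Borel subgroups, and a contradiction appears inside a parabolic subgroup of rank one or three. Thus we make use of cyclic $2$-subgroups of order greater than $2$, whereas the intermediate result~\cite[Proposition~2.3]{QX}, which we neither use nor reprove, involves only involutions.

Several ingredients have earlier sources. The reduction to simple groups is a condensed form of~\cite[Lemmas~3.1 and~3.2]{QX}, and the passage to a Hall $2'$-subgroup is the idea of~\cite[Lemma~2.1]{QX}; both are proved below. Primitive prime divisors are a standard tool for factorizations~\cite{LPS}. Pairs of primes whose product divides the order of no solvable subgroup were studied by Abe--Iiyori~\cite{AI} and Dolfi--Guralnick--Herzog--Praeger~\cite{DGHP}. Subgroups transitive on Borel subgroups were classified by Seitz~\cite{Seitz}, although we do not need his theorem.

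Section~\ref{sec:almost} treats solvable groups of automorphisms of simple groups and ends with Proposition~\ref{prop:almost}. Theorem~\ref{thm:main} and Corollary~\ref{cor:solvability} are deduced from it in Section~\ref{sec:main-proof}.

\section{The almost simple case}\label{sec:almost}

We write $n_r$ for the $r$-part of a positive integer $n$. In this section $S$ is a nonabelian simple group, regarded as a subgroup of $\Aut(S)$. Call $S$ \emph{admissible} if, for every nontrivial cyclic $2$-subgroup $U$ of $S$, the conjugacy class $U^S$ is an orbit of some solvable subgroup $H$ of $\Aut(S)$.

For such $U$ and $H$, the index $|S:\Nor_S(U)|$ divides $|H|$. As $\Aut(U)$ is a $2$-group, it follows that
\begin{equation}\label{eq:basic}
|S:\Cen_S(U)|_r\leq|H\cap S|_r\,|\Out(S)|_r\quad\text{for every odd prime }r.
\end{equation}

We say that $S$ is \emph{of Lie type in characteristic $p$} if $S=\Op^{p'}(\cG^F)$, where $\cG$ is a simple algebraic group of adjoint type over $\overline{\mathbb F}_p$ and $F$ is a Steinberg endomorphism. Let $\ell$ and $W$ be the rank and the Weyl group of $\cG$. Let $q=p^f$ be the usual field parameter, so that ${}^2\!A_\ell(q)=\PSU_{\ell+1}(q)$, and $f$ is odd for the Suzuki and Ree groups. We recall four standard facts, for odd $p$.
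\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F:cent} If $x$ lies in a maximal torus $\cT$ of $\cG$, then $\Cen_\cG(x)^\circ$ is a reductive group containing $\cT$, whose roots are the roots $\beta$ with $\beta(x)=1$. If $x^2=1$, then $\Cen_\cG(x)/\Cen_\cG(x)^\circ$ is a $2$-group~\cite[Theorem~14.2 and Proposition~14.20]{MT}.
\item\label{F:order} If $\cC\leq\cG$ is an $F$-stable connected reductive subgroup of rank $\ell$ with $n$ positive roots, then $|\cC^F|_p=q^n$, or $q^{n/2}$ when $S={}^2G_2(q)$~\cite[Section~24.1]{MT}.
\item\label{F:BT} (Borel--Tits) The normalizer in $S$ of a nontrivial $p$-subgroup lies in a proper parabolic subgroup~\cite[Theorem~3.1.3]{GLS}.
\item\label{F:out} $|\Out(S)|=dfg$, where $d=|\cG^F:S|$ is prime to $p$, and $g$ divides $6$ for $\cG$ of type $D_4$ and divides $2$ otherwise. Every prime divisor of $dg$ divides $|W|$; see~\cite[Theorem~2.5.12]{GLS}.
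\end{enumerate}

\begin{lemma}\label{lem:odd}
An admissible group $S$ of Lie type in odd characteristic is $\PSL_2(q)$ with $q\equiv3\pmod4$.
\end{lemma}

\begin{proof}
Suppose not. Let $e$ be the largest index for which the cyclotomic value $\Phi_e(q)$ occurs in the order formula for $\cG^F$~\cite[Table~24.1]{MT}:
\[
\begin{array}{c|ccccc}
S&A_\ell&{}^2\!A_\ell\ (\ell\text{ even})&{}^2\!A_\ell\ (\ell\text{ odd})&B_\ell,\,C_\ell,\,{}^2\!D_\ell&D_\ell\\
e&\ell+1&2\ell+2&2\ell&2\ell&2\ell-2\\
\midrule
S&G_2,\,{}^2G_2&{}^3\!D_4,\,F_4,\,E_6&{}^2\!E_6,\,E_7&E_8\\
e&6&12&18&30
\end{array}
\]
By the same formulas, applied to Levi factors, the orders of proper parabolic subgroups involve only $\Phi_i(q)$ with $i<e$.

Zsigmondy's theorem~\cite{Zsigmondy} gives a prime $r$ modulo which $p$ has order $ef$. Indeed, for odd $p$ and $ef\geq2$, the only exception has $ef=2$ and $p+1$ a power of $2$, and we have excluded this. Now $q$ has order $e$ modulo $r$, and $r>ef$, while no prime divisor of $|W|$ exceeds $e$. So $r$ divides $|S|$, but does not divide $|W|$, $|\Out(S)|$ or the order of a proper parabolic subgroup. By~\ref{F:BT},
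\begin{equation}\label{eq:r}
\text{no element of order $r$ in $S$ normalizes a nontrivial $p$-subgroup of $S$.}
\end{equation}

\smallskip
\textsf{Step~1: there is an involution $t\in S$ such that $rq^\ell$ divides $|S:\Cen_S(t)|$.}
For $\PSL_2(q)$ with $q\equiv1\pmod4$ and for ${}^2G_2(q)$, an involution has centralizer of order $q-1$ and $q(q^2-1)$, respectively~\cite[Table~4.5.1]{GLS}. The indices are $q(q+1)/2$ and $q^2\Phi_6(q)$, as required.

In the other cases $\ell\geq2$ and $e\geq3$. Take roots with respect to an $F$-stable maximal torus in an $F$-stable Borel subgroup. Let $\alpha$ be the highest root, and let $\Psi$ be the set of roots $\beta$ with $\langle\beta,\alpha^\vee\rangle=1$. These roots are positive, and every positive root outside $\Psi\cup\{\alpha\}$ is orthogonal to $\alpha$. The span of $\Psi\cup\{\alpha\}$ is therefore invariant under all root reflections, so it has dimension $\ell$. In particular $\Psi$ is nonempty. Since $\beta\in\Psi$ implies $\alpha-\beta\in\Psi$, the set $\Psi$ has the same span, and so $|\Psi|\geq\ell$.

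Let $\cK$ be generated by the root subgroups for $\pm\alpha$, and put $t=\alpha^\vee(-1)$. As $\Psi$ is nonempty, $t\neq1$, and $t$ is the central involution of $\cK^F\cong\SL_2(q)$, a subgroup of $S$. By~\ref{F:cent}, the roots of $\cC=\Cen_\cG(t)^\circ$ are $\pm\alpha$ and those orthogonal to $\alpha$, and $\cC$ contains every element of odd order in $\Cen_S(t)$. Hence $q^{|\Psi|}$ divides $|S:\Cen_S(t)|$ by~\ref{F:order}. Moreover $\cK\trianglelefteq\cC$, so an element of order $r$ in $\Cen_S(t)$ would permute the $q+1$ Sylow $p$-subgroups of $\cK^F$. As $r\nmid q+1$, it would normalize one of them, contrary to~\eqref{eq:r}. Thus $r\nmid|\Cen_S(t)|$.

\smallskip
\textsf{Step~2: if $L\leq S$ is solvable and $r$ divides $|L|$, then $|L|_p\leq|W|_p$.}
Let $Y$ be a Hall $\{p,r\}$-subgroup of $L$, and let $A$ be a minimal normal subgroup of $Y$. By~\eqref{eq:r}, $A$ is an elementary abelian $r$-group. Choose $1\neq x\in A$. Since $x$ centralizes no element of order $p$ in $\cG^F$, facts~\ref{F:cent} and~\ref{F:order} show that $\cT=\Cen_\cG(x)^\circ$ is a maximal torus. The group $A$ normalizes $\cT$ and $r\nmid|W|$, so $A\leq\cT$. Hence $\cT=\Cen_\cG(A)^\circ$, and $Y$ normalizes $\cT$. As $\cT$ has no element of order $p$, we get $|L|_p=|Y|_p\leq|W|_p$.

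\smallskip
Now let $H\leq\Aut(S)$ be solvable with orbit $\langle t\rangle^S$. By Step~1 and~\eqref{eq:basic}, $r$ divides $|H\cap S|$, so Step~2 applies to $H\cap S$. The orders of the Weyl groups show that $(g|W|)_p\leq p^{\ell-1}$ for odd $p$. Using~\eqref{eq:basic} for the prime $p$, we reach the contradiction
\[
q^\ell\leq|H\cap S|_p\,|\Out(S)|_p\leq(g|W|)_p\,f\leq p^{\ell-1}f<q^\ell.\qedhere
\]
\end{proof}

The next proof uses Glauberman's lemma~\cite[Lemma~3.24]{Isaacs} in the following form. Suppose that a semidirect product $E\rtimes R$ acts on a set, where $E$ is a $2$-group acting regularly and $|R|$ is odd. Then $R$ has exactly $|\Cen_E(R)|$ fixed points.

\begin{lemma}\label{lem:even}
Let $S$ be of Lie type in characteristic $2$, other than $\PSL_3(2)$ and $\Omega_8^+(2)$. Then $S$ is not admissible.
\end{lemma}

\begin{proof}
Let $U\leq S$ be generated by a regular unipotent element. Then $U$ lies in a unique Borel subgroup $B$ of $S$~\cite[Section~5.1]{Carter}. Put $V=\Op_2(B)$, a Sylow $2$-subgroup of $S$. The Borel subgroups are the Sylow $2$-normalizers, so $\Aut(S)$ permutes them.

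Suppose that $U^S$ is an orbit of a solvable group $H\leq\Aut(S)$. Put $X=SH$ and $N=\Nor_X(U)$, so that $X=NS=NH$. By uniqueness, $N$ normalizes $B$ and $V$. Thus $NV$ is a subgroup of odd index in $X$, and $H\cap NV$ has the same index in $H$. If $Q$ is a Hall $2'$-subgroup of $H$, then $H=(H\cap NV)Q$ because the two indices are coprime. Therefore
\begin{equation}\label{eq:NVQ}
X=NVQ.
\end{equation}
In particular, $Q$ is transitive on the Borel subgroups of $S$. Put $R=\Nor_Q(B)$.

We shall choose a parabolic subgroup $P\geq B$, possibly $S$ itself, whose $S$-class is $Q$-invariant. Since $Q$ acts on these classes through diagram symmetries of odd order, the invariance is automatic unless $S$ has type $D_4$. Let $\Delta$ be the set of Borel subgroups contained in $P$. If $x\in Q$ and $B^x\in\Delta$, then $P$ and $P^x$ are $S$-conjugate parabolic subgroups containing $B^x$, so they are equal. Hence
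\begin{equation}\label{eq:Delta}
\Nor_Q(P)\text{ is transitive on }\Delta,\text{ with point stabilizer }R.
\end{equation}
For the structure of $P$ used below, see~\cite[Sections~2.4 and~2.6]{GLS}.

\smallskip
\textsf{Case~1: $S$ is twisted or $q>2$.}
Choose $P$ of rank one and of type $\SL_2(q_0)$, $\SU_3(q_0)$ or $\Sz(q_0)$ with $q_0>2$, as follows. If $S$ has $BN$-rank one, take $P=S$. For the other untwisted groups take any node of the diagram, using the central node in type $D_4$. For the other twisted groups take a node of type $\SL_2(q^2)$ or $\SL_2(q^3)$, or of type $\SL_2(q)$ when $S={}^2\!F_4(q)$, where $q\geq8$.

The group $E=V/\Op_2(P)$ acts regularly on $\Delta\setminus\{B\}$. It has $q_0-1>1$ involutions, all central in $E$, and $B$ permutes them transitively. The image of $U$ in $E$ is nontrivial, since $\Op_2(P)$ lies in every member of $\Delta$. Let $z$ be the unique involution in this image.

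Given $b\in B$, write $b=nvx$ as in~\eqref{eq:NVQ}. Then $x\in R$, so $x$ normalizes $P$, and hence so does $n$. Now $n$ fixes $z$ because it normalizes $U$, and $v$ fixes $z$ because $z$ is central in $E$. Thus $z^b=z^x$. It follows that $R$ is transitive on the involutions of $E$, and so $\Cen_E(R)=1$.

By Glauberman's lemma, $R$ fixes exactly one point of $\Delta\setminus\{B\}$, and so exactly two points of $\Delta$. But in a transitive group, the number of fixed points of a point stabilizer is its index in its normalizer. By~\eqref{eq:Delta}, this number divides $|Q|$, which is odd. This is a contradiction.

\smallskip
\textsf{Case~2: $S$ is untwisted and $q=2$.}
Our exclusions give $\ell\geq3$ and $|\Out(S)|\leq2$, so $Q\leq S$. Let $P$ correspond to a connected subdiagram with three nodes. Then $P/\Op_2(P)$ is $\SL_4(2)$ or $\Sp_6(2)$, and the odd part of its order is $|\Delta|=3^2\cdot35$ or $3^4\cdot35$. By~\eqref{eq:Delta}, a Hall $\{5,7\}$-subgroup of $Q\cap P$ has order $35$. It is therefore cyclic, and it embeds in $\GL_6(2)$. However, $2$ has orders $4$, $3$ and $12$ modulo $5$, $7$ and $35$, so a matrix of order $35$ over $\mathbb F_2$ has size at least $7$. This contradiction completes the proof.
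\end{proof}

We can now treat all simple groups.

\begin{proposition}\label{prop:almost}
If $S$ is admissible, then $S\cong\PSL_2(q)$, where $q\geq7$ and $q\equiv3\pmod4$.
\end{proposition}

\begin{proof}
Recall the isomorphisms
\begin{gather*}
\Alt_5\cong\PSL_2(5),\quad \Alt_6\cong\Sp_4(2)'\cong\PSL_2(9),\quad \PSL_3(2)\cong\PSL_2(7),\\
G_2(2)'\cong\PSU_3(3),\quad {}^2G_2(3)'\cong\PSL_2(8).
\end{gather*}
By the classification of finite simple groups and Lemmas~\ref{lem:odd} and~\ref{lem:even}, two cases remain to be excluded.

\smallskip
\textsf{Case~1: $S=\Alt_n$ with $n\geq7$.}
Some solvable $H\leq\Sym_n$ is transitive on the involutions $(a\,b)(c\,d)$. These are the edges of the graph in which two $2$-subsets are adjacent when they are disjoint. This graph has no isolated vertices and is not bipartite, as it contains a $5$-cycle. Hence $H$ is also transitive on its vertices.

Let $A$ be a minimal normal subgroup of $H$. Some $2$-subset lies in an $A$-orbit, so every $2$-subset does. Thus $A$ is transitive and, being abelian, regular. Identify the points with $A$, written additively. Then $H$ acts by affine maps, and so preserves the condition $a+b=c+d$ on involutions $(a\,b)(c\,d)$. This condition holds if we take $a\neq0$, $b\notin\{0,\pm a\}$, $c=0$ and $d=a+b$. It fails when $d$ is replaced by a fifth point, contradicting transitivity.

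\smallskip
\textsf{Case~2: $S$ is sporadic, ${}^2\!F_4(2)'$ or $\Omega_8^+(2)$.}
Let $U$ be a cyclic $2$-subgroup of $S$ of largest order, and choose primes $r$ and $s$ as follows.
\[
\begin{array}{lcc}
\toprule
S&r,\ s&|S|_r|S|_s\text{ divides}\\
\midrule
\mathrm M_{11},\ \mathrm M_{12}&3,\ 11&3^3\cdot11\\
\mathrm J_2,\ \mathrm{He},\ \mathrm{Ru},\ \mathrm{Th},\ \Omega_8^+(2)&5,\ 7&5^3\cdot7^3\\
{}^2\!F_4(2)'&5,\ 13&5^2\cdot13\\
\mathrm J_3&17,\ 19&17\cdot19\\
\mathrm J_4&37,\ 43&37\cdot43\\
\text{the other $18$ sporadic groups}&7,\ 11&7^6\cdot11^2\\
\bottomrule
\end{array}
\]
By~\cite{Atlas}, both primes divide $|S|$, neither divides $|\Out(S)|$, and $S$ has no element of order $r|U|$, $s|U|$ or $rs$. In particular $|\Cen_S(U)|$ is prime to $rs$. By~\eqref{eq:basic} and Hall's theorem, $S$ has an $\{r,s\}$-subgroup $Y$ of order divisible by $rs$. The last column and Sylow's theorem force both Sylow subgroups of $Y$ to be normal. So $Y$ has an element of order $rs$, a contradiction.
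\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:solvability}}\label{sec:main-proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
Let $G$ have property $\mathrm{SSN}_2$, and let $S$ be a nonabelian composition factor of $G$. By Proposition~\ref{prop:almost}, we need only show that $S$ is admissible. We may take $S=A/L$ to be one of the simple direct factors of a chief factor $M/L$ of $G$. These factors are permuted by $G$.

Let $U$ be a nontrivial cyclic $2$-subgroup of $S$. Write $U=\langle uL\rangle$ with $u$ a $2$-element of $A$, and choose a solvable subgroup $H$ with $G=\Nor_G(\langle u\rangle)H$. For each $a\in A$ there is then an element $h\in H$ with $U^a=U^h$. Since $1\neq U^h\leq S\cap S^h$, we have $S^h=S$, and so $h$ maps the class $U^S$ to $(U^h)^S=U^S$. Hence the stabilizer of $U^S$ in $\Nor_H(S)$ is transitive on $U^S$. Its image in $\Aut(S)$ is a solvable group with orbit $U^S$, as required.
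\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:solvability}}]
Sections of solvable groups are solvable, and composition factors are sections. This gives (a)$\Rightarrow$(c)$\Rightarrow$(b). Under~(b), Theorem~\ref{thm:main} leaves $G$ with only abelian composition factors, which is~(a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI}
S.~Abe and N.~Iiyori, A generalization of prime graphs of finite groups, \emph{Hokkaido Math. J.} \textbf{29} (2000), 391--407.

\bibitem{Carter}
R.~W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DGHP}
S.~Dolfi, R.~M. Guralnick, M.~Herzog and C.~E. Praeger, A new solvability criterion for finite groups, \emph{J. London Math. Soc.} (2) \textbf{85} (2012), 269--281.

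\bibitem{GLS}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number~3}, American Mathematical Society, 1998.

\bibitem{Hall}
P.~Hall, A characteristic property of soluble groups, \emph{J. London Math. Soc.} \textbf{12} (1937), 198--200.

\bibitem{Isaacs}
I.~M. Isaacs, \emph{Finite Group Theory}, American Mathematical Society, 2008.

\bibitem{LX}
C.~H. Li and B.~Xia, Factorizations of almost simple groups with a solvable factor, and Cayley graphs of solvable groups, \emph{Mem. Amer. Math. Soc.} \textbf{279} (2022), no.~1375.

\bibitem{LPS}
M.~W. Liebeck, C.~E. Praeger and J.~Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.} \textbf{86} (1990), no.~432.

\bibitem{MT}
G.~Malle and D.~Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.

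\bibitem{QX}
S.~H. Qiao and B.~Xia, Solvable supplements to normalizers of cyclic $2$-subgroups, arXiv:2609.14929 (2026).

\bibitem{Seitz}
G.~M. Seitz, Flag-transitive subgroups of Chevalley groups, \emph{Ann. of Math.} (2) \textbf{97} (1973), 27--56.

\bibitem{Zsigmondy}
K.~Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
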